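# Listing Simple Paths in Directed Graphs: Linear Time per Path Is Conditionally Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$ simple $s$–$t$ paths of a directed graph with $m$ edges can be listed in $O((k+1)m)$ time by backtracking algorithms from 1975. In undirected graphs they can be listed in $O(m+L)$ time, where $L$ is their total length. We show that directed graphs admit no such improvement, under the standard hypothesis on detecting fixed-length cycles in sparse graphs. For every $0<\gamma\le 1$ and $k=m^\gamma$, the time needed is $(km)^{1-o(1)}$. This holds in unweighted graphs of maximum degree 3 in which every simple $s$–$t$ path has at most $\log^2 m$ edges. It also applies to finding any $k$ simple paths, and hence to every approximation of the $k$ simple shortest paths.

Our construction resembles a reduction of Agarwal and Ramachandran, which uses edge weights to make a path enter and leave a given graph at matching terminals. We enforce this matching without weights, using only the requirement that the path be simple.

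## 1 Introduction

Let $G$ be a directed graph with $n$ vertices and $m$ edges, none of its vertices isolated, and let $s,t$ be two of its vertices. In the *path listing* problem (List-SiP) we must output every simple $s$–$t$ path, in any order. We write $k$ for the number of these paths and $L$ for their total number of edges. In the related problem $k$-SiP, the integer $k$ is part of the input, and we must return $k$ distinct simple $s$–$t$ paths or report that there are fewer.

The backtracking methods of Johnson [12] and of Read and Tarjan [15] solve both problems in $O((k+1)m)$ time. They may spend linear time between consecutive outputs, even when the paths are very short.

In neighboring settings this cost can be avoided. In an acyclic graph, one deletes the vertices that cannot reach $t$ and then lists the paths in $O(m+L)$ time. If paths may repeat vertices, Eppstein [9] finds an implicit representation of the $k$ shortest in $O(m+n\log n+k)$ time. For simple paths in undirected graphs, Birmelé et al. [8] obtained the optimal bound $O(m+L)$. Their algorithm depends on biconnected components, and it leaves open whether directed paths can also be listed in time close to the size of the input and output. The 1975 bound has remained the best known for that problem. See [6, 16] for later work on paths of bounded length.

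More is known when the paths must be ranked by weight. The $k$ simple shortest paths ($k$-SiSP) can be found in $\tilde O(kmn)$ time [19], and in $\tilde O(km\sqrt n)$ time in unweighted graphs [17]. Bernstein [7] approximates them within a factor $1+\varepsilon$ in $\tilde O(km/\varepsilon)$ time for polynomially bounded weights. Here $\tilde O$ suppresses polylogarithmic factors.

On the hardness side, Hershberger, Suri and Bhosle [11] proved lower bounds for $k$-SiSP in a restricted model. Vassilevska Williams and Williams [18] reduced minimum weight triangle to 2-SiSP, and Agarwal and Ramachandran [1] gave a linear-time reduction from minimum weight cycle to 2-SiSP. These results depend on the ranking, since two arbitrary simple paths can be found in linear time. We know of no earlier bound for the unranked problems that is superlinear in $m+L$.

### 1.1 Our Contributions

We answer the question for directed paths in the negative, under the following hypothesis. It is known as the $k$-Cycle hypothesis [5, 14]; we write $\ell$ for the cycle length.

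**Hypothesis 1.1.** For every $\delta>0$ there is an $\ell$ such that no randomized algorithm detects a simple cycle of length $\ell$ in a directed graph with $m$ edges in $O(m^{2-\delta})$ time.

We do not use the APSP and 3SUM hypotheses, which were recently refuted [2].

1\. *Matching terminals without weights.* In the *Pair-Reach* problem we are given a directed graph $D$ and vertex pairs $(x_1,y_1),\dots,(x_N,y_N)$. We must decide whether some pair is *connected*, that is, whether $D$ has a path from $x_i$ to $y_i$ for some $i$.

The reduction in [1, Lemma 4.4] tests many pairs with one source and one sink. It attaches a path to the input graph, with weights chosen so that the cheapest excursion into the graph enters and leaves at terminals of the same index. As noted in [1], that reduction does not extend to unweighted graphs.

We build an unweighted attachment with the same function. In our graph, a simple $s$–$t$ path *cannot* enter $D$ at $x_i$ and leave through the edge reserved for $y_j$ with $j\ne i$. The attachment has $s$–$t$ paths of its own, and the main difficulty is to keep their number close to $N$. Its basic component is a small variant of the switch of Fortune, Hopcroft and Wyllie [10].

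2\. *Tight lower bounds.* From this reduction we obtain the bounds in Table 1.

| Problem | Known upper bound | New lower bound |
|---|---|---|
| List-SiP, in terms of $m+L$ | $O((m+L)^2)$ [12, 15] | $(m+L)^{2-o(1)}$ |
| List-SiP and $k$-SiP | $O(km)$ [12, 15] | $(km)^{1-o(1)}$ |
| $(1+\varepsilon)$-approximate $k$-SiSP | $\tilde O(km/\varepsilon)$ [7] | $(km)^{1-o(1)}$, for any ratio |

*Table 1: Results for directed graphs under Hypothesis 1.1. The last two rows hold for $k=m^\gamma$, for every $0<\gamma\le1$.*

**Our Main Theorems.** The reduction itself is unconditional.

**Theorem 1.2.** Fix $\varepsilon>0$. Given a Pair-Reach instance with graph $D$ and $N\ge2$ pairs, we can construct in linear time a graph $G$ with vertices $s,t$ as follows. It is obtained from $D$ by adding $O(N)$ vertices of bounded degree and $O(N)$ edges, and:

(i) $O(N^{1+\varepsilon})$ simple $s$–$t$ paths avoid $D$, and each has $O(\log N)$ edges.

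(ii) If no pair is connected, no simple $s$–$t$ path meets $D$.

(iii) If some pair is connected, at least $2^N$ simple $s$–$t$ paths meet $D$.

Call a graph with $m$ edges *$\gamma$-thin* if it has maximum total degree at most 3, it has fewer than $m^\gamma$ simple $s$–$t$ paths, and each of them has at most $\log^2m$ edges. On such a graph the output has size $\tilde O(m^\gamma)$.

**Theorem 1.3.** Assume Hypothesis 1.1, and fix $0<\gamma\le1$ and $\delta>0$. No algorithm for List-SiP, or for $k$-SiP with $k=\lceil m^\gamma\rceil$, runs in $O(m^{1+\gamma-\delta})$ time on all $\gamma$-thin graphs.

A near-optimal listing algorithm would also have consequences for other problems.

**Theorem 1.4.** Suppose List-SiP can be solved in $O((m+L)^\beta)$ time, where $\beta\ge1$. Then for every $\varepsilon>0$:

(i) For every fixed $\ell$, directed $\ell$-cycles can be detected in randomized time $O(m^{\beta+\varepsilon})$.

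(ii) Max-3-SAT on $n$ variables can be solved in $O(2^{(2\beta/3+\varepsilon)n})$ time.

Thus $\beta<2$ refutes Hypothesis 1.1, and $\beta<3/2$ gives an exponential improvement over exhaustive search for Max-3-SAT. A value $\beta<4/3$ beats the $O(m^{2\omega/(\omega+1)})$ bound for triangle detection [4], even if the matrix multiplication exponent $\omega$ is 2.

We prove Theorem 1.2 in Section 2, and the other two theorems in Section 3.

## 2 The Reduction

We will read a simple $s$–$t$ path from both ends. Its prefix and suffix are forced through a sequence of constant-size *selectors*. In each one they choose a digit of an index, and they occupy the vertices needed for all other values of that digit.

We use two trees of selectors, one leading into $D$ and one leading out. The trees are kept separate so that a path which leaves $D$ at a wrong terminal cannot get back to $D$. Choosing the two indices independently would create $N^2$ paths. We therefore choose them in a constant number of stages and compare them after each stage.

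We first specify selectors and give the reduction. The selectors are built in Section 2.3.

### 2.1 The Graph $G$

A *gadget* is a directed graph with four distinct *ports* $a,b,a',b'$ and a set of edges called *doors*. The doors are vertex-disjoint from each other and from the ports. The tail of a door is its *entry* and the head is its *exit*.

When a gadget is placed in a larger graph, the edges that do not belong to it are called *links*. Links may enter the gadget only at $a$, $b'$ and door entries. They may leave it only at $b$, $a'$ and door exits. A link may have both ends in the gadget. The vertices $s,t$ lie outside it.

A *turn* is a simple path from $a$ to $b$ in the gadget. A gadget comes with a list of *settings*, each a pair of vertex-disjoint simple paths in the gadget, one from $a$ to $a'$ and one from $b'$ to $b$. A door is *open* under a setting if it meets neither path, and *closed* otherwise.

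A simple $s$–$t$ path $P$ *passes* the gadget with a setting if:

- both paths of the setting are subpaths of $P$; and
- whenever $P$ uses a link at a door, that door is open, and $P$ enters it by a link, traverses it, and leaves it by a link.

**Definition 2.1.** An *$(r,c)$-selector* is a gadget with one door $(i,q)$ for each *position* $i\in[r]$ and *channel* $q\in[c]$, such that:

(S1) Wherever the gadget is placed, every simple $s$–$t$ path that contains $a$ and $b$ contains a turn or passes the gadget.

(S2) Under each setting, all open doors have the same position. For each $i$, at most $2^c$ settings open a door of position $i$, and one of them opens all $c$ such doors.

**Lemma 2.2.** An $(r,c)$-selector exists for all $r\ge2$ and $c\ge1$.

**Parameters.** Fix the constants
$$g=\lceil 3/\varepsilon\rceil,\qquad c=5g+3,\qquad r=2^{2cg}.$$
Let $h\ge1$ be the least integer with $r^{gh}\ge N$, and let $H=gh$. Then $r^H=O(N)$ and $H=O(\log N)$.

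Take the complete $r$-ary tree of height $H$, with root $\circ$, and identify the indices $1,\dots,N$ with $N$ of its leaves. We call the elements of this tree *nodes*.

The graph $G$ has a *forward side* $F$ and a *return side* $R$. For each side $X$ and internal node $\pi$, it contains an $(r,c)$-selector $X_\pi$. If $\nu$ is the $i$-th child of $\pi$, we write $X[\nu,q]$ for door $(i,q)$ of $X_\pi$. The notation $u\to X[\nu,q]\to v$ stands for two links, one from $u$ to the entry and one from the exit to $v$.

**Wires.** A *wire* $W$ of depth $d$ on side $X$ has its own channel $q\ge3$ on that side, and a new vertex $W_\nu$ for each node $\nu$ of depth at most $d$. For each such $\nu\ne\circ$, with parent $\pi$:

- a *down-wire* has the links $W_\pi\to X[\nu,q]\to W_\nu$;
- an *up-wire* has the links $W_\nu\to X[\nu,q]\to W_\pi$.

For each side $X$ and *stage* $j\in[g]$ we add five wires.

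| Wire | Direction | Depth |
|---|---|---|
| $A^{X,j}$ | down | $(j-1)h$ |
| $B^{X,j}$ | up | $(j-1)h$ |
| $\bar A^{X,j}$ | up | $jh$ |
| $\bar B^{X,j}$ | down | $jh$ |
| $C^{X,j}$ | down on $F$, up on $R$ | $jh$ |

We also add a down-wire $Q^F$ on side $F$ and an up-wire $Q^R$ on side $R$, both of depth $H$. Each side now uses $5g+1$ channels, and channels 1 and 2 remain.

**Links within a stage.** For each $X$ and $j$ we add the following links. The superscript $X,j$ is omitted, and $\pi$ is the parent of $\nu$.

1. For $\nu$ of depth $(j-1)h$:
$$A_\nu\to a(X_\nu),\qquad b(X_\nu)\to B_\nu .$$
2. For $\nu$ of depth strictly between $(j-1)h$ and $jh$:
$$a'(X_\pi)\to X[\nu,1]\to a(X_\nu),\qquad b(X_\nu)\to X[\nu,2]\to b'(X_\pi).$$
3. For $\nu$ of depth $jh$:
$$a'(X_\pi)\to X[\nu,1]\to \bar A_\nu,\qquad \bar B_\nu\to X[\nu,2]\to b'(X_\pi).$$

**The remaining links.**

4. For each $j$ and each $\nu$ of depth $jh$, add $C^{F,j}_\nu\to C^{R,j}_\nu$.
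5. Add $s\to A^{F,1}_\circ$ and $B^{F,1}_\circ\to t$. For each $j$, add
$$\bar A^{F,j}_\circ\to A^{R,j}_\circ,\qquad B^{R,j}_\circ\to\bar B^{F,j}_\circ,\qquad \bar A^{R,j}_\circ\to C^{F,j}_\circ .$$
6. For $j<g$, add $C^{R,j}_\circ\to A^{F,j+1}_\circ$ and $B^{F,j+1}_\circ\to\bar B^{R,j}_\circ$.
7. Add $Q^R_\circ\to\bar B^{R,g}_\circ$. Join $C^{R,g}_\circ$ to $Q^F_\circ$ by a chain of $N$ *diamonds*, each consisting of two parallel paths of length two.
8. For each index $\lambda\in[N]$, add $Q^F_\lambda\to x_\lambda$ and $y_\lambda\to Q^R_\lambda$.

This completes $G$. The tree has $O(N)$ nodes and the selectors have constant size, so the size, degree and time bounds of Theorem 1.2 hold.

### 2.2 The Simple Paths of $G$

Fix a simple $s$–$t$ path $P$. We say that $P$ *selects* a node $\nu$ on side $X$ if, for every proper ancestor $\pi$ of $\nu$, it passes $X_\pi$ with a setting that opens a door in the position leading toward $\nu$. By (S2), all doors in the other positions are then closed. The root is always selected.

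**Lemma 2.3.** Suppose $P$ selects a node $\nu$ of depth $d$ on side $X$, and let $W$ be a wire of depth $d$ on that side. If $P$ contains $W_\circ$ or $W_\nu$, then it contains the whole path of the wire between them.

*Proof.* Let $W$ be a down-wire with channel $q$. Let $\pi,\eta$ be a parent and child on the tree path from $\circ$ to $\nu$.

Every edge leaving $W_\pi$ enters a door of channel $q$ in $X_\pi$. Since $P$ passes $X_\pi$, the only such door it can use is $X[\eta,q]$. So if $P$ contains $W_\pi$, it continues through this door to $W_\eta$.

The only edge entering $W_\eta$ comes from the same door. So if $P$ contains $W_\eta$, it arrives through that door from $W_\pi$.

The lemma follows by repeating these steps. The argument for an up-wire is the same with all edges reversed. ∎

The next lemma shows that a wrong index on the return side is a dead end.

**Lemma 2.4.** Suppose $P$ selects $\rho$ on side $R$, and let $\lambda\neq\rho$ have the same depth as $\rho$. Then $P$ contains no vertex $W_\lambda$ of a wire on side $R$.

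*Proof.* Say that a node $\nu$ *owns* the vertices of $R_\nu$, if this selector exists, and the vertices $W_\nu$ of the wires on side $R$. Consider an edge whose tail is owned by a node $\nu\ne\circ$. It is a selector edge, a wire link, or a link of type 1, 2 or 3. In each case its head is owned by $\nu$, is owned by a child of $\nu$, or is the entry of a door $R[\nu,q]$.

Let $\eta$ be the first node on the tree path from $\circ$ to $\lambda$ that is not on the tree path to $\rho$. Let $Z$ be the set of vertices owned by nodes in the subtree of $\eta$. Every edge leaving $Z$ enters a door $R[\eta,q]$. The path $P$ passes the selector of the parent of $\eta$ with all these doors closed, so it uses no edge leaving $Z$. Since $t\notin Z$, the path avoids $Z$. ∎

**Lemma 2.5.** The path $P$ determines a sequence of at most $2H$ selectors that it passes, each with a setting that opens a door. In each stage the sequence has $h$ selectors on side $F$ followed by $h$ on side $R$. After each completed stage, the same node is selected on both sides. Moreover, one of the following holds.

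(a) The sequence stops early, because $P$ contains a turn of the next selector. Then $P$ is determined by the settings and this turn. It avoids $D$ and has $O(H)$ edges.

(b) The sequence has length $2H$. Then $P$ contains a path in $D$ from $x_\lambda$ to $y_\lambda$, for some index $\lambda$.

*Proof.* We process the pairs $(X,j)$ in the order $(F,1),(R,1),\dots,(F,g),(R,g)$, with the following invariant.

> When $(X,j)$ begins, $P$ selects a node $\nu$ of depth $(j-1)h$ on side $X$. It contains $A^{X,j}_\circ$ and $B^{X,j}_\circ$. Its prefix up to the first of these vertices, and its suffix from the second, are determined by the settings found so far.

The invariant holds for $(F,1)$, since $s$ has one outgoing edge and $t$ has one incoming edge.

*Descending $h$ levels.* By Lemma 2.3 and the links of type 1, the prefix extends to $a(X_\nu)$ and the suffix extends back to $b(X_\nu)$. If $P$ contains a turn of $X_\nu$, then it consists of this prefix, the turn and this suffix, and we stop.

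Otherwise $P$ passes $X_\nu$, by (S1). It leaves $a'(X_\nu)$ through an open door of channel 1, and it reaches $b'(X_\nu)$ through an open door of channel 2. By (S2), both doors belong to the same child $\eta$, which is therefore selected.

If $\eta$ has depth less than $jh$, the links of type 2 extend the prefix to $a(X_\eta)$ and the suffix back to $b(X_\eta)$, and we repeat the argument there. If $\eta$ has depth $jh$, the links of type 3 extend them to $\bar A^{X,j}_\eta$ and $\bar B^{X,j}_\eta$. Lemma 2.3 then extends them to $\bar A^{X,j}_\circ$ and $\bar B^{X,j}_\circ$.

When $X=F$, the links of type 5 now give the invariant for $(R,j)$.

*Comparing the two sides.* When $X=R$, let $\lambda$ and $\rho$ be the nodes of depth $jh$ selected on $F$ and on $R$. The prefix continues to $C^{F,j}_\circ$, then to $C^{F,j}_\lambda$ by Lemma 2.3, and then to $C^{R,j}_\lambda$. Lemma 2.4 gives $\lambda=\rho$. By Lemma 2.3 the prefix continues to $C^{R,j}_\circ$. If $j<g$, the links of type 6 give the invariant for $(F,j+1)$.

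*The two outcomes.* If we stop at a turn, $P$ consists of $O(H)$ pieces inside selectors and $O(g)$ wire paths of length $O(H)$, together with the doors and links joining them. This is case (a).

Otherwise the same leaf $\lambda$ is selected on both sides. The prefix continues through the diamonds to $Q^F_\circ$, and on to $Q^F_\lambda$ by Lemma 2.3. This vertex must have an outgoing edge, so $\lambda\in[N]$ and $P$ enters $D$ at $x_\lambda$. The next edge of $P$ that leaves $D$ has the form $y_\mu\to Q^R_\mu$, and Lemma 2.4 gives $\mu=\lambda$. This is case (b). ∎

*Proof of Theorem 1.2.* Part (ii) and the length bound in part (i) follow from Lemma 2.5.

To count the paths that avoid $D$, fix the number $\tau<2H$ of selectors passed before the turn. Suppose the turn occurs in stage $j$. The two sides agree on their first $(j-1)h$ positions, and at most $2h$ further positions have been chosen. So there are at most $r^{(j+1)h}\le r^{H+h}$ sequences of positions.

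By (S2), each sequence of positions arises from at most $2^{c\tau}\le2^{2cH}=r^h$ sequences of settings. A selector has a constant number of turns. Summing over $\tau$, the number of paths is
$$O(H\,r^{H+2h})=O(N^{1+2/g}\log N)=O(N^{1+\varepsilon}).$$

For part (iii), let $D$ contain a simple path from $x_\lambda$ to $y_\lambda$. On both sides, give the selector of every proper ancestor of $\lambda$ a setting that opens all $c$ doors toward $\lambda$. Take the prefix ending at $C^{R,g}_\circ$ and the suffix starting at $\bar B^{R,g}_\circ$ that these settings define in the proof of Lemma 2.5. Join them through the diamonds, the wire $Q^F$, the path in $D$, and the wire $Q^R$.

The resulting walk uses the setting of each of these selectors once. It uses only open doors, and each at most once, because different wires on a side have different channels. It also uses each wire once. Hence it is a simple path. The diamonds give $2^N$ such paths. ∎

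### 2.3 Constructing the Selectors

A *switch* is a gadget on the vertices $a,b,a',b',p_0,p_1,e_0,e_1,f_0,f_1$. For $x\in\{0,1\}$, its door $x$ is the edge $e_x\to f_x$, and its setting $x$ consists of the paths
$$a\to p_x\to e_x\to a'\qquad\text{and}\qquad b'\to f_x\to p_{1-x}\to b .$$
It has no other edges. Setting $x$ closes door $x$ and leaves the other door open. The idea of controlling two passages by two oppositely directed paths is from [10].

**Lemma 2.6.** A switch satisfies (S1).

*Proof.* Let $P$ contain $a$ and $b$. The successor of $a$ on $P$ is some $p_x$, and the predecessor of $b$ is some $p_y$. If $x=y$, then $P$ contains a turn. So let $y=1-x$.

The out-neighbors of $p_x$ are $b$ and $e_x$, so its successor is $e_x$. The in-neighbors of $p_y$ are $a$ and $f_x$, so its predecessor is $f_x$. If $P$ uses the edge $e_x\to f_x$, it contains a turn. Otherwise the successor of $e_x$ is $a'$ and the predecessor of $f_x$ is $b'$. Then $P$ contains setting $x$ and uses no link at door $x$.

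Now consider door $y$. The path cannot use $p_y\to e_y$ or $b'\to f_y$, because $p_y$ and $b'$ have other successors. It cannot use $e_y\to a'$ or $f_y\to p_x$, because $a'$ and $p_x$ have other predecessors. So if $P$ meets door $y$, it enters by a link, traverses the door, and leaves by a link. ∎

*Proof of Lemma 2.2.* Take switches $S_{i,q}$ for $i\in[r]$, $q\in[c]$, and switches $Y_1,\dots,Y_r$. Arrange them in a sequence. For consecutive switches $U,V$, add the edges $a'(U)\to a(V)$ and $b(V)\to b'(U)$.

Next add a *check network* with new vertices $z_0,\dots,z_r$ and $u_0,\dots,u_{2r}$.

- For each $i\in[r]$, join $z_{i-1}$ to $z_i$ through door 0 of $S_{i,1},\dots,S_{i,c}$ in series. Call this *route $i$*.
- For each $p\in[r]$, join $u_{p-1}$ to $u_p$ through door 0 of $Y_p$, and join $u_{r+p-1}$ to $u_{r+p}$ through door 1 of $Y_p$. Call the resulting path the *bypass*.
- For each $i\in[r]$, add the edges $z_{i-1}\to u_i$ and $u_{r+i}\to z_i$.

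Add an edge from port $a'$ of the last switch to $z_0$.

The ports $a,b$ of the selector are those of the first switch. Its port $b'$ is that of the last switch, and its port $a'$ is $z_r$. Its door $(i,q)$ is door 1 of $S_{i,q}$. A setting of the selector is obtained by concatenating one setting of each switch, and then extending the first path by a simple $z_0$–$z_r$ path in the check network that uses only open switch doors.

For (S1), apply Lemma 2.6 to the switches in order. If $P$ contains a turn of one of them after passing the earlier ones, it contains a turn of the selector. Otherwise it passes them all and reaches $z_0$. From there it can use only open doors, and it cannot leave the check network before reaching $z_r$. So it contains a setting. The condition on the doors of the selector is inherited from the switches $S_{i,q}$.

For (S2), consider the $z_0$–$z_r$ path of a setting. If it takes route $i$, then door 0 of each $S_{i,q}$ is open, so all selector doors of position $i$ are closed. In particular, if it never takes the bypass, every selector door is closed.

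Every use of the bypass visits $u_r$, so the bypass is used at most once. Suppose the path enters it from $z_{i-1}$ and leaves it for $z_j$. The vertices $z_0,\dots,z_{i-1}$ have already been visited, so $j\ge i$. The path uses door 0 of $Y_{i+1},\dots,Y_r$ and door 1 of $Y_1,\dots,Y_j$. Each switch has only one open door, so $j\le i$.

Hence $j=i$, and the path takes every route except route $i$. This determines the settings of all switches except $S_{i,1},\dots,S_{i,c}$, which are unconstrained. We obtain $2^c$ settings for each $i$. They open only doors of position $i$, and one of them opens all $c$ such doors. ∎

## 3 Hardness Results

We need two standard transformations.

**Lemma 3.1.** For fixed $\ell$, detecting a directed $\ell$-cycle in a graph with $m$ edges reduces, in randomized linear time, to $O(1)$ instances of Pair-Reach with $O(m)$ vertices, edges and pairs.

*Proof.* We use color coding [3]. Give each vertex a random color in $\mathbb Z_\ell$, and keep only the edges that go from a color $i$ to color $i+1$. Split each vertex $v$ of color 0 into a vertex $x_v$ with its outgoing edges and a vertex $y_v$ with its incoming edges.

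A path from $x_v$ to $y_v$ gives a simple $\ell$-cycle. A fixed $\ell$-cycle gives such a path with probability at least $\ell^{-\ell}$, so constantly many trials suffice. ∎

**Lemma 3.2.** The graph $G$ of Theorem 1.2 can be converted in linear time into a graph of maximum total degree 3 that still satisfies (i)–(iii). In this graph, every $s$–$t$ walk without repeated edges is a simple path.

*Proof.* Replace each vertex $v$ by an edge $v^-\to v^+$. Collect its incoming edges by a binary in-tree rooted at $v^-$, and distribute its outgoing edges by a binary out-tree rooted at $v^+$. Use $s^-$ and $t^+$ as the terminals, and let $D$ now denote the image of $D$.

Simple paths of the two graphs correspond bijectively. Vertices outside $D$ had bounded degree, so paths that avoid $D$ grow by a constant factor. Every vertex now has in-degree or out-degree at most one, the source has no incoming edge, and the sink has no outgoing edge. So an $s$–$t$ walk that repeats a vertex also repeats an edge. ∎

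*Proof of Theorem 1.3.* Suppose such an algorithm exists. We may assume $\delta\le\gamma$. Put $\varepsilon=\delta/2$, fix any $\ell$, and consider a Pair-Reach instance from Lemma 3.1.

Split its pairs into $O(m/N)$ batches of size $N=\lceil m^{\gamma(1-\varepsilon)}\rceil$, repeating pairs if necessary. Apply Theorem 1.2 and Lemma 3.2 to each batch. After adding disjoint edges if needed, each resulting graph has $m'$ edges, with $m\le m'=O(m)$. For large $m$ there are two cases.

- If no pair in the batch is connected, the graph has $O(m^{\gamma(1-\varepsilon^2)})$ simple $s$–$t$ paths, each of length $O(\log m)$. It is therefore $\gamma$-thin.
- If some pair is connected, the graph has at least $2^N\ge\lceil (m')^\gamma\rceil$ simple $s$–$t$ paths.

Run the algorithm for the time it is allowed on thin graphs. Declare that the batch has no connected pair exactly when the algorithm finishes and finds fewer than $\lceil(m')^\gamma\rceil$ paths. This answer is correct in both cases. If the algorithm is randomized, take the majority of $O(\log m)$ runs.

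The total time, including the constructions, is
$$\tilde O\big(m^{1-\gamma(1-\varepsilon)}\cdot m^{1+\gamma-\delta}\big)\le\tilde O(m^{2-\delta/2}).$$
The exponent does not depend on $\ell$, which contradicts Hypothesis 1.1. ∎

*Proof of Theorem 1.4.* Consider a Pair-Reach instance with $O(M)$ vertices, edges and pairs, and apply Theorem 1.2 with a small parameter $\varepsilon'$. If no pair is connected, then $L=\tilde O(M^{1+\varepsilon'})$. Run the listing algorithm for the time this bound allows. Some pair is connected exactly when the algorithm fails to finish or outputs a path that meets $D$. So Pair-Reach can be solved in $\tilde O(M^{\beta(1+\varepsilon')})$ time. With Lemma 3.1, this proves (i).

For (ii) we use the cyclic windows of Lincoln, Vassilevska Williams and Williams [13]. Let $\ell$ be a large multiple of 3, and let $w=2\ell/3$. Split the variables into $\ell$ nearly equal groups, indexed modulo $\ell$. *Window $p$* consists of the groups $p,\dots,p+w$. Any three groups leave a cyclic gap of at least $\ell/3$, so they lie in a common window. Assign each clause to one window that contains its variables.

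Build a graph with layers $0,\dots,\ell$. A vertex of layer $p$ consists of an assignment to the groups $p,\dots,p+w-1$ and a counter between 0 and the number of clauses. For $p<\ell$, each assignment to window $p$ gives edges from its restriction in layer $p$ to its restriction in layer $p+1$. These edges raise the counter by the number of clauses of window $p$ that the assignment satisfies.

A path from $(\sigma,0)$ in layer 0 to $(\sigma,\mu)$ in layer $\ell$ corresponds exactly to an assignment that extends $\sigma$ and satisfies $\mu$ clauses. For each $\mu$, we obtain a Pair-Reach instance with one pair for each $\sigma$, and with $M=2^{(2/3+1/\ell)n}\,n^{O(1)}$. Taking $\ell$ large and $\varepsilon'$ small proves (ii). ∎

### 3.1 Related Problems

Under Hypothesis 1.1, Theorem 1.3 has the following consequences.

**Approximate $k$-SiSP.** An approximation algorithm of any ratio must return $k$ distinct simple paths whenever they exist, so it solves $k$-SiP. Bernstein's $\tilde O(km)$ bound [7] is therefore optimal up to subpolynomial factors for $k=m^\gamma$, $0<\gamma\le1$. This holds even for unit weights and for an implicit representation of the output.

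**Delay.** Take $\gamma=1$. No listing algorithm has $O(m^{2-\delta})$ preprocessing time and then spends $O(m^{1-\delta})$ time per path in addition to the time for printing it.

**Trails and cycles through a vertex.** By Lemma 3.2, the same bounds hold for $s$–$t$ walks without repeated edges. After adding the edge $t\to s$, they hold for the simple cycles through $s$.

### 3.2 Discussion

Our lower bounds are conditional, and they cover the range $k\le m$. The constants in Theorem 1.2 grow very quickly as $\varepsilon$ decreases, so the result concerns exponents and does not predict running times on small graphs. The reduction says nothing about listing all cycles of a graph, because $G$ may have a very large number of cycles that avoid $s$.

## 4 Conclusion

We have given a linear-time reduction that tests $N$ reachability pairs using only $O(N^{1+\varepsilon})$ short simple paths. Under Hypothesis 1.1 it has the following consequences.

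- The optimal listing bound for undirected $s$–$t$ paths does not extend to directed graphs, where the best possible exponent of $m+L$ is 2.
- The classical $O(km)$ bound for finding $k$ simple paths, and the $\tilde O(km)$ bound for approximating the $k$ shortest, are essentially optimal for $k\le m$.

Three questions remain.

1. Can directed $s$–$t$ paths be listed in $\tilde O(mn+L)$ time? Our bounds do not exclude this.
2. Can the number of paths in Theorem 1.2(i) be reduced to $\tilde O(N)$?
3. Is $\tilde O(m+L)$ time possible in planar directed graphs?

## References

[1] U. Agarwal and V. Ramachandran. Finding $k$ simple shortest paths and cycles. arXiv:1512.02157, 2015.

[2] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[3] N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM*, 42(4), 1995.

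[4] N. Alon, R. Yuster, and U. Zwick. Finding and counting given length cycles. *Algorithmica*, 17(3), 1997.

[5] B. Ancona, M. Henzinger, L. Roditty, V. Vassilevska Williams, and N. Wein. Algorithms and hardness for diameter in dynamic graphs. In *Proc. ICALP*, 2019.

[6] F. Bauernöppel and J.-R. Sack. Enumerating length-bounded simple paths and cycles in directed graphs with $O(k(n+m))$ delay using edge-consistent node barriers. arXiv:2607.14745, 2026.

[7] A. Bernstein. A nearly optimal algorithm for approximating replacement paths and $k$ shortest simple paths in general graphs. In *Proc. SODA*, 2010.

[8] E. Birmelé, R. Ferreira, R. Grossi, A. Marino, N. Pisanti, R. Rizzi, and G. Sacomoto. Optimal listing of cycles and st-paths in undirected graphs. In *Proc. SODA*, 2013. See also arXiv:1205.2766.

[9] D. Eppstein. Finding the $k$ shortest paths. *SIAM J. Comput.*, 28(2), 1998.

[10] S. Fortune, J. Hopcroft, and J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.*, 10(2), 1980.

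[11] J. Hershberger, S. Suri, and A. Bhosle. On the difficulty of some shortest path problems. *ACM Trans. Algorithms*, 3(1), 2007.

[12] D. B. Johnson. Finding all the elementary circuits of a directed graph. *SIAM J. Comput.*, 4(1), 1975.

[13] A. Lincoln, V. Vassilevska Williams, and R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. In *Proc. SODA*, 2018.

[14] M. Probst Gutenberg, V. Vassilevska Williams, and N. Wein. New algorithms and hardness for incremental single-source shortest paths in directed graphs. In *Proc. STOC*, 2020.

[15] R. C. Read and R. E. Tarjan. Bounds on backtrack algorithms for listing cycles, paths, and spanning trees. *Networks*, 5(3), 1975.

[16] R. Rizzi, G. Sacomoto, and M.-F. Sagot. Efficiently listing bounded length st-paths. arXiv:1411.6852, 2014.

[17] L. Roditty and U. Zwick. Replacement paths and $k$ simple shortest paths in unweighted directed graphs. *ACM Trans. Algorithms*, 8(4), 2012.

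[18] V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix and triangle problems. In *Proc. FOCS*, 2010.

[19] J. Y. Yen. Finding the $k$ shortest loopless paths in a network. *Management Science*, 17(11), 1971.
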